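\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Ss}{\mathsf S}
\newcommand{\Ys}{\mathsf Y}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\title[From SPH to compressible Euler]{A rigorous derivation of the compressible Euler system from smoothed particle hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q31, 35Q70, 65M12, 76M28}
\keywords{smoothed particle hydrodynamics, compressible Euler system, relative energy, Wasserstein distance, pairing instability}

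\begin{document}

\begin{abstract}
We consider the classical conservative scheme of smoothed particle hydrodynamics on the $d$-dimensional torus. We prove that it converges to smooth solutions of the compressible Euler system when the number $N$ of particles tends to infinity and the smoothing length tends to zero at the same time. The equation of state is arbitrary, provided that pressure and sound speed are positive. For the Gaussian kernel without viscosity, the error is $O(N^{-2/d}\log N)$ in the maximum norm. For a barotropic gas with an artificial viscosity of alignment type, the scheme converges stably if and only if the Fourier transform of the kernel is nonnegative. The main difficulty is that the particle energy loses its convexity below the smoothing length. Following an idea of Figalli and Kang, we compensate for this with the quadratic transport cost between two families of characteristics.
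\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the convergence of smoothed particle hydrodynamics (SPH), the particle method introduced by Lucy \cite{Lu} and by Gingold and Monaghan \cite{GM}. The method is a standard tool in astrophysics and engineering; see \cite{Mo}. Its purpose is to approximate the compressible Euler system, which we pose on $\T^d=\R^d/\Z^d$, $d\ge1$:
\begin{equation}\label{euler}
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_ts+u\cdot\nabla s=0,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}\nabla P(\rho,s)=0.
\end{aligned}
\end{equation}
Here $s$ is the specific entropy and $P=\rho^2e_\rho$, where the internal energy $e(\rho,s)$ is a smooth function on $(0,\infty)\times\R$.

The scheme follows $N$ particles with fixed masses $m_i>0$ and fixed entropies $s_i$:
\begin{equation}\label{sph}
\begin{aligned}
\dot x_i&=v_i,\\
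\dot v_i&=-\sum_jm_j\Big(\frac{P_i}{\varrho_i^2}+\frac{P_j}{\varrho_j^2}\Big)\nabla W_h(x_i-x_j)-\frac\alpha h\sum_jm_jW_h(x_i-x_j)(v_i-v_j),\\
\varrho_i&=\sum_jm_jW_h(x_i-x_j),\qquad P_i=P(\varrho_i,s_i).
\end{aligned}
\end{equation}
The function $W_h=h^{-d}W(\cdot/h)$ is a mollifier, $h$ is the smoothing length, and sums over $j$ include all periodic copies of the particles. For $\alpha=0$, \eqref{sph} is the Hamiltonian system with potential energy $\sum_im_ie(\varrho_i,s_i)$. For $\alpha>0$ it contains an artificial viscosity, in the form of a Cucker--Smale alignment of range $h$.

Our goal is to justify the passage from \eqref{sph} to \eqref{euler} in a joint limit $N\to\infty$, $h\to0$. Convergence is the first of the ``grand challenges'' for SPH listed in \cite{Va}. To our knowledge, the joint limit for \eqref{sph} has been justified only for a quadratic pressure law, for which the force comes from a pair potential. This case was treated by Oelschl\"ager \cite{Oe}, whose result was improved by Franz and Wendland \cite{FW1,FW2}. Their kernels obey inequalities of the type $|\xi||\nabla\widehat W|\le C\widehat W$, which exclude the Gaussian.

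For other pressure laws, Di Lisio, Grenier and Pulvirenti \cite{DGP} studied a non-conservative variant and took the two limits one after the other. The limit $N\to\infty$ at fixed $h$ is proved for the conservative scheme in \cite{EZ}. A different particle method, based on optimal transport, is shown to converge in \cite{GMN}. On the negative side, linear analysis and simulations link the tensile instability of SPH to negative pressure \cite{SHA}, and the pairing instability to negative values of $\widehat W$ \cite{DA}.

We prove three results.
\begin{itemize}
\item The inviscid scheme converges at order $h^2$ for every equation of state with $P>0$ and $P_\rho>0$, and for a class of kernels containing the Gaussian. For the Gaussian, $O((\log N)^{d/2})$ particles per ball of radius $h$ are enough.
\item For a barotropic gas and $\alpha>0$, the scheme converges for every sufficiently regular kernel with $\widehat W\ge0$. This includes the usual Wendland kernel.
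\item If $\widehat W$ takes a negative value, or if $P<0$, stable convergence fails, with or without viscosity.
\end{itemize}

The main difficulty is a lack of convexity. At a constant state, the second variation of the potential energy with respect to the density has the symbol
\begin{equation}\label{symbol}
2e_\rho\widehat W(h\xi)+\rho e_{\rho\rho}\widehat W(h\xi)^2,
\end{equation}
which degenerates below the smoothing length. At a non-constant state, the second variation with respect to the particle positions need not even be nonnegative. Moreover, for the Gaussian the relative energy does not control the commutator produced by transport.

Figalli and Kang \cite{FK} met a degenerate relative entropy in a pressureless hydrodynamic limit. They combined it with the $L^2$ distance between two families of characteristics, which bounds the $2$-Wasserstein distance of the densities; see \cite{CC} for a particle version. We add the same quantity to the second variation of the SPH energy. It absorbs every error that is of second order in $h$ relative to the leading term, as in the Fefferman--Phong inequality \cite{FP}. It also controls the frequencies at which $\widehat W$ is smaller than a power of $h$. On the remaining frequencies the commutator costs only a factor $\log(1/h)$.

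The resulting stability estimate loses a fixed power of $h$, much as in \cite{CDS}. We recover this loss by comparing the particles with an approximate solution of high order. This is Strang's argument \cite{St}, and the splitting into consistency and stability follows the theory of vortex methods \cite{BM}. In the viscous case we also use a discrete form of the effective velocity of Bresch and Desjardins \cite{BD}.

Section \ref{s2} describes the kernels, states the instability result and constructs the approximate solutions. Section \ref{s3} contains the main theorem and the preliminary inequalities. Section \ref{s4} derives convergence from four structural hypotheses, which are verified in Section \ref{s5}. The instability result is proved in the Appendix.

\section{Particle and continuum descriptions}\label{s2}

\subsection{Smoothing kernels}
We write $\widehat W(\xi)=\int W(z)\exp(-i\xi\cdot z)\,dz$ and use the following conditions.
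\begin{itemize}
\item[($\mathcal W1$)] $W$ is even and nonnegative, $W(0)>0$ and $\int W=1$. Moreover $W\in C^2(\R^d)\cap C^{3,1}_{\rm loc}(\R^d\setminus\{0\})$, and the functions $\nabla^jW$ ($0\le j\le3$) and $|z|\nabla^4W$ are bounded and decay faster than any power of $|z|$.
\item[($\mathcal W2$)] $\widehat W\ge0$.
\item[($\mathcal W3$)] $0<\widehat W\le C(1+|\xi|)^{-d-3}$ and $|\xi||\nabla\widehat W|\le C\widehat W\,\big(1+\log(1/\widehat W)\big)$.
\end{itemize}
Condition ($\mathcal W1$) is assumed throughout. It implies $\widehat W\le1$. It also keeps each $\varrho_i$ in a compact subset of $(0,\infty)$ for fixed $N$ and $h$, so \eqref{sph} has unique global solutions.

The Gaussian, with $\widehat W=\exp(-|\xi|^2/2)$, satisfies all three conditions. For $d=2,3$, the Wendland kernel $W^\circ=c(1-|z|)_+^4(1+4|z|)$ satisfies ($\mathcal W1$) and ($\mathcal W2$), since $\widehat{W^\circ}$ is comparable to $(1+|\xi|)^{-d-3}$ \cite[Theorem 10.35]{We}. The next Wendland kernel,
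\[
W=c'(1-|z|)_+^5(1+5|z|)=c''\int_0^1t^5\,W^\circ(z/t)\,dt,
\]
satisfies ($\mathcal W3$) as well. Indeed, $\widehat W=c''\int_0^1t^{d+5}\widehat{W^\circ}(t\xi)\,dt$ is radial and comparable to $(1+|\xi|)^{-d-3}$, and $\xi\cdot\nabla\widehat W=c''\widehat{W^\circ}-(d+6)\widehat W$.

\subsection{Instability of the rest state}
The next result shows that the sign of \eqref{symbol} matters at the nonlinear level.

\begin{theorem}\label{unstable}
Let $\alpha\ge0$. Suppose that
\begin{equation}\label{negative}
2e_\rho(1,0)\widehat W(\xi)+e_{\rho\rho}(1,0)\widehat W(\xi)^2<0\quad\text{for some }\xi\in\R^d.
\end{equation}
Then there are $c,C,\ell,n_0>0$ with the following property. Let $k\ge1$ and $n\ge n_0$ be integers and let $0<\eps<c$. Set $h=1/(k\ell)$ and $\Delta=1/(kn)$, let $a_i$ be the points of $\Delta\Z^d/\Z^d$, and take $m_i=\Delta^d$ and $s_i=0$. Then some solution of \eqref{sph} satisfies
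\[
\max_i\big(|x_i(0)-a_i|+|v_i(0)|\big)\le C\eps,\qquad \sum_im_i|v_i(t)|^2\ge c
\]
at a time $t\le Ch\log(1/\eps)$.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

\begin{remark}\label{rem-neg}
The function $\widehat W$ is continuous, equals $1$ at the origin and vanishes at infinity. Hence \eqref{negative} holds if $P(1,0)<0$, and also if $P(1,0)>0$ and $\widehat W$ takes a negative value. Perturbations smaller than any prescribed power of $h$ then produce kinetic energy of order one in a vanishing time, however fine the lattice is. The proof only needs $\nabla^2W$ to be Lipschitz with rapid decay. It therefore covers the cubic spline in dimension three, whose Fourier transform changes sign \cite{DA}.
\end{remark}

\subsection{Formal derivation of the Euler system}
Let $U=(\rho,u,s)$. Replacing the sums in \eqref{sph} by integrals gives the two transport equations of \eqref{euler}, together with $\partial_tu+u\cdot\nabla u+\mathcal F_h[U]=0$, where
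\[
\mathcal F_h[U]=\sigma\,\nabla W_h*\rho+\nabla W_h*(\sigma\rho)+\frac\alpha h\big((W_h*\rho)u-W_h*(\rho u)\big)
\]
and $\sigma=e_\rho(W_h*\rho,s)$. As $h\to0$, this tends to
\[
\mathcal F_0[U]=e_\rho\nabla\rho+\nabla(\rho e_\rho)=\rho^{-1}\nabla P.
\]

\subsection{Approximate solutions of high order}
From now on, $U\in C^\infty([0,T]\times\T^d)$ is a solution of \eqref{euler} with initial data $(\rho_0,u_0,s_0)$, and
\begin{equation}\label{positive}
\int_{\T^d}\rho_0=1,\qquad\rho>0,\quad P(\rho,s)>0,\quad P_\rho(\rho,s)>0\quad\text{on }[0,T]\times\T^d.
\end{equation}

\begin{proposition}\label{approx}
Let $M\ge1$. For small $h$ there is a smooth $\bar U=(\bar\rho,\bar u,\bar s)$ on $[0,T]\times\T^d$, with the same initial data as $U$, that solves the two transport equations of \eqref{euler} exactly and satisfies
\begin{gather*}
|\partial_t\bar u+\bar u\cdot\nabla\bar u+\mathcal F_h[\bar U]|\le h^M,\\
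\|\bar U-U\|_{C^1([0,T];C^k)}\le C_{k,M}(h^2+\alpha h)\quad\text{for all }k.
\end{gather*}
\end{proposition}
\begin{proof}
Put $\delta=h^2+\alpha h$ and $\mathcal N=\mathcal F_0-\mathcal F_h$. Since $W$ is even,
\[
\|W_h*\varphi-\varphi\|_{H^k}\le Ch^2\|\varphi\|_{H^{k+2}}.
\]
By Taylor's formula for $e_\rho$, every term of $\mathcal N$ contains a factor of the form $W_h*\varphi-\varphi$. Hence, for $k>d/2+1$,
\[
\|\mathcal N[U']\|_{H^k}\le C\delta,\qquad\|\mathcal N[U']-\mathcal N[U'']\|_{H^k}\le C\delta\|U'-U''\|_{H^{k+3}}
\]
on bounded subsets of $H^{k+3}$ on which the density is bounded away from zero.

By \eqref{positive}, system \eqref{euler} is symmetrizable near $U$. The energy method \cite[Chapter 2]{Ma} gives the following facts. Add to the velocity equation a smooth force $f$ that is small in $C([0,T];H^{k_0})$, for some fixed $k_0>d/2+1$. Then the solution with the data of $U$ exists on $[0,T]$ and stays close to $U$. Its higher norms are bounded in terms of those of $f$. Two such solutions differ in $C([0,T];H^k)$ by at most $C\|f-f'\|_{C([0,T];H^k)}$, where $C$ depends on their $H^{k+1}$ norms.

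Set $U^0=U$, and let $U^{j+1}$ be the solution with force $\mathcal N[U^j]$. By induction,
\[
\|U^{j+1}-U^j\|_{C([0,T];H^k)}\le C_{j,k}\,\delta^{j+1}\quad\text{for all }k.
\]
The residual of $U^j$ is $\mathcal N[U^{j-1}]-\mathcal N[U^j]=O(\delta^{j+1})$. We take $\bar U=U^j$ with $j\ge M$. The time derivatives are estimated from the equations.
\end{proof}

\section{Main result and preliminaries}\label{s3}

\subsection{Main result}
The particles start near distinct points $a_i\in\T^d$. Given an exponent $A$, we always assume
\begin{itemize}
\item[($\mathcal A1$)] $s_i=s_0(a_i)$ and $|x_i(0)-a_i|+|v_i(0)-u_0(a_i)|\le h^A$ for all $i$.
\end{itemize}
We also need one of two resolution conditions.
\begin{itemize}
\item[($\mathcal A2$)] The $a_i$ are the points of a lattice $\Delta\Z^d/\Z^d$ with $1/\Delta\in\mathbb N$, the masses are $m_i=\rho_0(a_i)\Delta^d$, and $\widehat W(\xi)\le h^A$ whenever $|\xi|\ge h/(A\Delta)$.
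\item[($\mathcal A3$)] $\sum_im_i=1$, and the $1$-Wasserstein distance between $\sum_im_i\delta_{a_i}$ and $\rho_0\,dx$ is at most $h^A$.
\end{itemize}

\begin{theorem}\label{main}
Let $U$ be a smooth solution of \eqref{euler} on $[0,T]$ satisfying \eqref{positive}, and let $X$ be the flow of $u$. Let $W$ satisfy $(\mathcal W1)$. There are $A,C,h_0>0$, depending only on $U,T,e,W,\alpha$, for which the following holds. Suppose that $h\le h_0$, that $(\mathcal A1)$ holds, and that we are in one of two cases:
\begin{itemize}
\item[(I)] $\alpha=0$, $W$ satisfies $(\mathcal W3)$, and $(\mathcal A2)$ or $(\mathcal A3)$ holds;
\item[(II)] $\alpha>0$, $W$ satisfies $(\mathcal W2)$, $s_0$ is constant, and $(\mathcal A3)$ holds.
\end{itemize}
Then, for all $t\le T$, the solution of \eqref{sph} and the measure $\mu(t)=\sum_im_i\delta_{x_i(t)}$ satisfy
\begin{multline}\label{error}
\max_i\big(|x_i(t)-X(t,a_i)|+|v_i(t)-u(t,x_i(t))|\big)\\
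+\|W_h*\mu(t)-\rho(t)\|_{L^\infty}\le C(h^2+\alpha h).
\end{multline}
In particular, $\sum_im_i\delta_{(x_i,v_i)}$ converges weakly to $\rho(t,x)\,dx\,\delta_{v=u(t,x)}$ as $h\to0$.
\end{theorem}

The proof is given in Section \ref{s5}.

\begin{remark}
1. For the Gaussian, ($\mathcal A2$) holds when $h=B\Delta\sqrt{\log N}$ with $B$ large and $N=\Delta^{-d}$. The error in case (I) is then $O(N^{-2/d}\log N)$. The logarithm cannot be removed from this condition. For $\rho\equiv1$ and $x_i(0)=a_i$, Poisson summation gives $\varrho_i(0)-1\ge\exp(-2\pi^2h^2/\Delta^2)$, so \eqref{error} requires $h/\Delta\ge c\sqrt{\log(1/h)}$.

2. Condition ($\mathcal A3$) allows disordered particles. For independent samples of $\rho_0$ with equal masses, it holds with probability tending to one if $h\ge N^{-\beta}$ and $\beta$ is small.

3. Consider a barotropic gas with $P,P_\rho>0$, and let $\alpha>0$. By Theorem \ref{main} and Remark \ref{rem-neg}, the conclusion of case (II) holds for all smooth solutions if and only if $\widehat W\ge0$.

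4. We do not treat shocks, vacuum, boundaries, variable smoothing lengths, or other forms of artificial viscosity. We also leave open the inviscid scheme for kernels that satisfy ($\mathcal W2$) but not ($\mathcal W3$). The exponent $A$ is not optimized.
\end{remark}

\subsection{Reference particles and quadrature}
Let $\bar U$ be given by Proposition \ref{approx}, with $M\ge2d+3$ to be chosen later. Let $\bar X$ be the flow of $\bar u$, and set
\begin{gather*}
\bar x_i=\bar X(t,a_i),\qquad\bar\mu=\sum_im_i\delta_{\bar x_i},\\
\sigma=e_\rho(W_h*\bar\rho,\bar s),\qquad\kappa=e_{\rho\rho}(W_h*\bar\rho,\bar s).
\end{gather*}
Thus $\bar\rho(t)=\bar X(t)_\#\rho_0$ and $s_i=\bar s(t,\bar x_i)$.

We take $A$ large depending on $M$, and then $h$ small depending on $M$ and $A$. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of $h$, $N$, $M$ and $A$. This is possible because they involve a fixed number of derivatives of $\bar U$, and these converge to the derivatives of $U$.

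Under ($\mathcal W3$) we shall use the function $J$ and the number $\eps_0$ defined by
\[
\widehat J(\xi)=(1+|\xi|^2)^{-(d+5/2)/2},\qquad\eps_0=\frac1{2d+6}.
\]
They satisfy
\begin{equation}\label{J}
\widehat W^{1-\eps_0}\le C\widehat J.
\end{equation}

\begin{lemma}\label{quad}
Let $\varphi\in\{1,\sigma,\kappa\}$. Let $\Phi$ be either $\partial^\gamma W_h(\cdot-x)$ with $|\gamma|\le2$, or a product $\partial_jW_h(\cdot-x)\,\partial_kW_h(\cdot-y)$, each factor being periodized. In both cases of Theorem \ref{main},
\begin{equation}\label{q1}
\Big|\int_{\T^d}\varphi\,\Phi\,(d\bar\mu-\bar\rho\,dz)\Big|\le h^M.
\end{equation}
Under $(\mathcal A3)$, every Lipschitz function $\Phi$ on $\T^d$ satisfies
\begin{equation}\label{q2}
\Big|\int_{\T^d}\Phi\,(d\bar\mu-\bar\rho\,dz)\Big|\le Ch^A\operatorname{Lip}(\Phi).
\end{equation}
\end{lemma}
\begin{proof}
Let $C_0$ bound $|\nabla\bar X|$. Under ($\mathcal A3$), Kantorovich duality applied to $\Phi\circ\bar X$ gives \eqref{q2}, and \eqref{q1} follows for large $A$.

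Assume now ($\mathcal A2$) and ($\mathcal W3$). Since $\widehat W$ is positive and continuous, ($\mathcal A2$) forces $\Delta\le h$ for small $h$. For $\xi\in2\pi\Z^d$, Poisson summation gives
\[
\int\varphi\exp(i\xi\cdot z)(d\bar\mu-\bar\rho\,dz)=\sum_{n\in\Z^d\setminus\{0\}}\int_{\T^d}\rho_0\,\varphi(\bar X)\exp\Big(i\xi\cdot\bar X+\frac{2\pi i\,n\cdot a}\Delta\Big)da.
\]
If $|\xi|\le\pi/(C_0\Delta)$, the gradient of the phase has length at least $\pi|n|/\Delta$, and its higher derivatives are bounded by constants times $1/\Delta$. Integration by parts bounds the sum by $C_{k,M}\Delta^k$ for every $k>d$.

Truncate the Fourier series of the periodized kernel $W_h$ at $|\xi|\le\pi/(2C_0\Delta)$. If $A\ge C_0$, then ($\mathcal A2$) and \eqref{J} give $\widehat W(h\xi)\le Ch^{\eps_0A}\widehat J(h\xi)$ on the discarded modes. Also
\[
\sum_{\xi\in2\pi\Z^d}(1+|\xi|)^2\widehat J(h\xi)\le Ch^{-d-2}.
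\]
A product of two truncated factors has only frequencies $|\xi|\le\pi/(C_0\Delta)$. The left side of \eqref{q1} is therefore at most $(Ch^{\eps_0A}+C_{k,M}h^k)h^{-2d-4}$. It remains to take $A$ and $k$ large.
\end{proof}

\subsection{Useful inequalities}
For $q=(q_i)$ and $q'=(q_i')$ in $(\R^d)^N$, write
\begin{gather*}
(q,q')=\sum_im_i\,q_i\cdot q_i',\qquad\|q\|^2=(q,q),\qquad|q|_\infty=\max_i|q_i|,\\
q\bar\mu=\sum_im_iq_i\delta_{\bar x_i},\qquad g_q=\dv(q\bar\mu).
\end{gather*}
If $q_i=x_i-\bar x_i$, then $-g_q$ is the linearization of $\mu-\bar\mu$. Moreover $\|q\|^2$ is the cost of the obvious transport plan between $\mu$ and $\bar\mu$, so it bounds their squared $2$-Wasserstein distance.

By \eqref{q1}, $W_h*\bar\mu\le C$. Hence $\bar\mu(B_h(x))\le Ch^d$ for all $x$. Put $\omega_h(z)=h^{-d}(1+|z|/h)^{-d-1}$. Schur's test gives
\begin{equation}\label{schur}
\iint\omega_h(x-y)|\varphi(x)||\psi(y)|\,d\nu(x)\,d\nu'(y)\le C\|\varphi\|_{L^2(\nu)}\|\psi\|_{L^2(\nu')}
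\end{equation}
when each of $\nu,\nu'$ is either $\bar\mu$ or the Lebesgue measure. Double integrals run over $\T^d\times\R^d$, with periodic extension in the second variable.

A \emph{coefficient} is a periodic function whose derivatives, up to the order needed, are bounded by $C$. For a coefficient $a$ we write $\{a\}=\frac12(a(x)+a(y))$. A \emph{profile} is an even $C^2$ function $K$ whose derivatives up to order two decay faster than any power. The functions $W$, $W*W$ and $J$ are profiles. We put $K_h=h^{-d}K(\cdot/h)$, and identify it with the two-point function $K_h(x-y)$.

For a two-point function $k$, let $k[G,G']=\iint k(x,y)G(x)G'(y)$. We call $k$ \emph{negligible} if $|\nabla^jk|\le C\omega_h(x-y)$ for $j\le2$.

\begin{lemma}\label{calc}
Let $G=c\,g_q+(b\cdot q)\bar\mu$ and $G'=c'g_{q'}+(b'\cdot q')\bar\mu$, where $c,b,c',b'$ are coefficients. Let $a$ be a coefficient and $K$ a profile.
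\begin{itemize}
\item[(i)] If $k$ is negligible, then $|k[G,G']|\le C\|q\|\|q'\|$. The functions
\begin{gather*}
h^2K_h,\qquad\big(\{a\}-\sqrt{a(x)a(y)}\big)K_h\quad(\text{if }a\ge1/C),\\
\int a(z)W_h(z-x)W_h(z-y)\,dz-\{a\}(W*W)_h
\end{gather*}
are negligible.
\item[(ii)] If $\widehat K\ge0$, then $K_h[G,G]\ge0$ and
\begin{align*}
|K_h[G,(b'\cdot q')\bar\mu]|&\le CK_h[G,G]^{1/2}\|q'\|,\\
|K_h[G,c'g_{q'}]|&\le Ch^{-1}K_h[G,G]^{1/2}\|q'\|.
\end{align*}
\item[(iii)] Let $\widehat K\ge0$ and $\Lambda\ge1$. If $L$ is a profile with $|\widehat L|\le C(\Lambda\widehat K+h^2\widehat J)$, then
\[
\big|(\{a\}L_h)[G,G]\big|\le C\Lambda\big(K_h[G,G]+\|q\|^2\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The distributions $G$ and $G'$ put at most one derivative on each variable of $k$, so the bound follows from \eqref{schur}. The first example is clear. For the second, note that
\[
\{a\}-\sqrt{a(x)a(y)}=\tfrac12\big(\sqrt{a(x)}-\sqrt{a(y)}\big)^2
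\]
vanishes to second order on the diagonal. For the third, write
\[
a(z)-\{a\}=\nabla a\big(\tfrac{x+y}2\big)\cdot\big(z-\tfrac{x+y}2\big)+r(x,y,z).
\]
The linear term integrates to zero, by the reflection $z\mapsto x+y-z$. The remainder $r$ vanishes to second order on $\{x=y=z\}$, which compensates for two derivatives of the kernels.

(ii) Positivity follows from Parseval's identity, after mollifying $G$. The two bounds follow from the Cauchy--Schwarz inequality for this nonnegative form and from \eqref{schur}.

(iii) Let $R=C(\Lambda K+h^2J)$, so that $\widehat R\pm\widehat L\ge0$. Put $\bar a=1+\|a\|_\infty$ and $a_\pm=(\bar a\pm a)/2\ge1/2$. Then
\[
\bar aR_h+\{a\}L_h=\{a_+\}(R+L)_h+\{a_-\}(R-L)_h.
\]
By (i) and (ii),
\[
\big(\{a_\pm\}(R\pm L)_h\big)[G,G]\ge(R\pm L)_h[\sqrt{a_\pm}\,G,\sqrt{a_\pm}\,G]-C\Lambda\|q\|^2\ge-C\Lambda\|q\|^2.
\]
Since $h^2J_h$ is negligible, $R_h[G,G]\le C\Lambda K_h[G,G]+C\|q\|^2$. This proves the lower bound for $(\{a\}L_h)[G,G]$. Replacing $a$ by $-a$ gives the upper bound.
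\end{proof}

\section{Structural lemma}\label{s4}

Write the scheme as $\ddot x=\mathbb F(x,\dot x)$. Its linearization along the reference particles is
\begin{equation}\label{lin}
\ddot q=D\mathbb F(\bar x,\dot{\bar x})(q,\dot q)+f.
\end{equation}
To a solution $q$ we associate the Eulerian velocity perturbation
\[
w_i=\dot q_i-(q_i\cdot\nabla)\bar u(t,\bar x_i).
\]

\noindent$\bullet$ \textbf{Hypotheses.} There is a constant $C$, independent of $h$, $N$ and $M$, such that the following hold on $[0,T]$.
\begin{itemize}
\item[($\mathcal H1$)] $|\ddot{\bar x}-\mathbb F(\bar x,\dot{\bar x})|_\infty\le Ch^{M-d-1}$.
\item[($\mathcal H2$)] If $y=|q|_\infty+|q'|_\infty\le h^{d+2}$, then
\[
|\mathbb F(\bar x+q,\dot{\bar x}+q')-\mathbb F(\bar x,\dot{\bar x})-D\mathbb F(\bar x,\dot{\bar x})(q,q')|_\infty\le Ch^{-3d-3}y^2.
\]
\item[($\mathcal H3$)] Every solution of \eqref{lin} satisfies, for all $i$,
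\[
\frac d{dt}(|q_i|+|w_i|)\le C(|q_i|+|w_i|)+Ch^{-2d-2}(\|q\|+\|w\|)+|f_i|.
\]
\item[($\mathcal H4$)] For every solution of \eqref{lin} there is an energy $\E(t)$ with
\begin{gather*}
\|q\|^2+\|w\|^2\le\E\le Ch^{-2}(\|q\|^2+\|w\|^2),\\
\frac{d\E}{dt}\le C\log(1/h)\,\E+C\|f\|\sqrt\E.
\end{gather*}
\end{itemize}

\begin{remark}
The main hypothesis is ($\mathcal H4$), where the relative energy is combined with the transport cost $\|q\|^2$. Hypothesis ($\mathcal H3$) passes from mean square to pointwise bounds with a loss that does not depend on $N$. The powers of $h$ in ($\mathcal H2$) and ($\mathcal H3$) may be crude, because $M$ is at our disposal.
\end{remark}

\begin{lemma}\label{struct}
Assume $(\mathcal H1)$--$(\mathcal H4)$. Put $B=CT+2d+4$, and suppose that $M\ge2B+4d+6$ and that $h$ is small. If $\ddot x=\mathbb F(x,\dot x)$ and $|x-\bar x|_\infty+|\dot x-\dot{\bar x}|_\infty\le h^M$ at $t=0$, then
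\[
|x-\bar x|_\infty+|\dot x-\dot{\bar x}|_\infty\le h^{d+3}\quad\text{on }[0,T].
\]
\end{lemma}
\begin{proof}
For a solution of \eqref{lin}, let $y(t)=\sup_{[0,t]}(|q|_\infty+|\dot q|_\infty)$. By ($\mathcal H4$) and Gronwall's inequality, $\|q\|+\|w\|$ is bounded by a constant times
\[
h^{-CT-1}\Big(y(0)+\sup_{[0,t]}|f|_\infty\Big).
\]
Inserting this in ($\mathcal H3$) gives, for small $h$,
\[
y(t)\le h^{-B}\Big(y(0)+\sup_{[0,t]}|f|_\infty\Big).
\]
Now take $q=x-\bar x$. As long as $y\le h^{B+3d+4}$, hypotheses ($\mathcal H1$) and ($\mathcal H2$) show that $q$ solves \eqref{lin} with $|f|_\infty\le Ch^{M-d-1}+Ch^{-3d-3}y^2$. Hence
\[
y\le(C+1)h^{B+3d+5}+Chy.
\]
For small $h$ this strictly improves the assumed bound. By continuity, the bound holds up to time $T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We first verify ($\mathcal H1$)--($\mathcal H4$), and then apply Lemma \ref{struct}. We abbreviate $\bar x_{ij}=\bar x_i-\bar x_j$ and $\bar u_{ij}=\bar u(\bar x_i)-\bar u(\bar x_j)$. In this section $\varrho_i$, $\sigma_i=e_\rho(\varrho_i,s_i)$ and $\kappa_i=e_{\rho\rho}(\varrho_i,s_i)$ are computed at the configuration $\bar x$. By \eqref{q1},
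\begin{equation}\label{close}
|\varrho_i-W_h*\bar\rho(\bar x_i)|+|\sigma_i-\sigma(\bar x_i)|+|\kappa_i-\kappa(\bar x_i)|\le Ch^M.
\end{equation}

\subsection{Verification of ($\mathcal H1$) and ($\mathcal H2$)}
The periodized kernel satisfies $|\nabla^jW_h|\le Ch^{-d-j}$ for $j\le3$, and the total mass is bounded. By \eqref{close} and Lemma \ref{quad},
\[
\mathbb F_i(\bar x,\dot{\bar x})=-\mathcal F_h[\bar U](\bar x_i)+O(h^{M-d-1}).
\]
For the viscous term we have used \eqref{q2}. Since $\ddot{\bar x}_i=(\partial_t\bar u+\bar u\cdot\nabla\bar u)(\bar x_i)$, Proposition \ref{approx} gives ($\mathcal H1$).

Displacements of size $h^{d+2}$ change the densities by $O(h)$, so the densities remain in a fixed compact subset of $(0,\infty)$. There the second derivatives of $\mathbb F$ are $O(h^{-3d-3})$ in the maximum norm. The largest term contains three factors $\nabla W_h$. This proves ($\mathcal H2$).

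\subsection{Verification of ($\mathcal H3$)}
Equation \eqref{lin} reads
\begin{equation}\label{lin2}
\ddot q+\Hs q+\frac\alpha h(\Ss\dot q+\Ys q)=f,
\end{equation}
where
\begin{align*}
(\Ss q)_i&=\sum_jm_jW_h(\bar x_{ij})(q_i-q_j),\\
(\Ys q)_i&=\sum_jm_j\big(\nabla W_h(\bar x_{ij})\cdot(q_i-q_j)\big)\bar u_{ij},
\end{align*}
and $\Hs$ is the Hessian of the potential energy for the product $(\cdot,\cdot)$. To write it down, put
\begin{gather*}
n_i=\nabla W_h*\bar\mu(\bar x_i),\qquad D_i=\sum_jm_j(\sigma_i+\sigma_j)\nabla^2W_h(\bar x_{ij}),\\
\delta_q\varrho_i=n_i\cdot q_i-W_h*g_q(\bar x_i).
\end{gather*}
Then
\begin{multline}\label{hess}
(\Hs q)_i=D_iq_i-\sum_jm_j(\sigma_i+\sigma_j)\nabla^2W_h(\bar x_{ij})q_j\\
+\sum_jm_j(\kappa_i\,\delta_q\varrho_i+\kappa_j\,\delta_q\varrho_j)\nabla W_h(\bar x_{ij}).
\end{multline}
By \eqref{q1} and \eqref{close}, the quantities $n_i$ and $D_i$ differ by $O(h^{M-d-2})$ from the values at $\bar x_i$ of
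\[
W_h*\nabla\bar\rho\qquad\text{and}\qquad\sigma\,W_h*\nabla^2\bar\rho+W_h*\nabla^2(\sigma\bar\rho).
\]
In particular they are bounded, and therefore
\[
|(\Hs q)_i|\le C|q_i|+Ch^{-2d-2}\|q\|.
\]

If $\alpha>0$, then \eqref{q2} shows that the part of $(\Ys q)_i$ involving $q_i$ is
\[
-\bar\rho\,(q_i\cdot\nabla)\bar u+O(h^2|q_i|).
\]
Also $\varrho_i=\bar\rho(\bar x_i)+O(h^2)$. Hence, in both cases,
\[
\dot w_i+\frac\alpha h\varrho_iw_i=f_i+O(|q_i|+|w_i|)+O\big(h^{-2d-2}(\|q\|+\|w\|)\big).
\]
Since $\alpha\varrho_i\ge0$ and $|\dot q_i|\le|w_i|+C|q_i|$, we obtain ($\mathcal H3$).

\subsection{The relative potential energy}
As $h\to0$, we have $\sigma\to P/\rho^2$ and $2\sigma+\bar\rho\kappa\to P_\rho/\rho$ uniformly. By \eqref{positive}, we can fix $\theta\in(0,1)$ such that
\[
c_1=\sqrt{2\sigma},\qquad c_2=\sqrt{2\theta\sigma+\bar\rho\kappa}
\]
are coefficients bounded away from zero. Define
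\begin{gather*}
K^1=W-\theta\,W*W,\qquad K^2=W*W,\\
\zeta=\nabla\sigma-\kappa\nabla W_h*\bar\rho=e_{\rho s}\nabla\bar s,\qquad b_1=\zeta/c_1,\qquad b_2=\theta\zeta/c_2,\\
\G_lq=c_lg_q+(b_l\cdot q)\bar\mu,\qquad l=1,2.
\end{gather*}
Since $0\le\widehat W\le1$, we have $\widehat{K^l}\ge0$. The next lemma says that the Hessian is nonnegative up to a multiple of the transport cost.

\begin{lemma}\label{second}
For all $q,q'$,
\[
(\Hs q,q')=\sum_{l=1}^2K^l_h[\G_lq,\G_lq']+O(\|q\|\|q'\|).
\]
\end{lemma}
\begin{proof}
Pair \eqref{hess} with $q'$. The first term gives $O(\|q\|\|q'\|)$. In the other terms we replace $\sigma_i,\kappa_i,n_i$ by the values of $\sigma,\kappa,\nabla W_h*\bar\rho$ at $\bar x_i$. The cost is $O(h^{M-2d-2}\|q\|\|q'\|)$.

The second term then becomes $W_h[g_q,g_{\sigma q'}]+W_h[g_{\sigma q},g_{q'}]$, where $g_{\sigma q}=\sigma g_q+(\nabla\sigma\cdot q)\bar\mu$. The third term is $\sum_im_i\kappa_i\,\delta_q\varrho_i\,\delta_{q'}\varrho_i$. We expand this product and apply \eqref{q1} to the part containing both $W_h*g_q$ and $W_h*g_{q'}$. This gives
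\begin{align*}
(\Hs q,q')={}&(2\{\sigma\}W_h)[g_q,g_{q'}]+\int\bar\rho\kappa\,(W_h*g_q)(W_h*g_{q'})\,dz\\
&+W_h[g_q,(\zeta\cdot q')\bar\mu]+W_h[(\zeta\cdot q)\bar\mu,g_{q'}]+O(\|q\|\|q'\|).
\end{align*}
We have the identity
\[
2\{\sigma\}W_h+\{\bar\rho\kappa\}(W*W)_h=\sum_l\{c_l^2\}K_h^l.
\]
By Lemma \ref{calc}(i), the first line therefore equals $\sum_lK^l_h[c_lg_q,c_lg_{q'}]+O(\|q\|\|q'\|)$.

Next, $(c_l(x)-c_l(y))K^l_h(x-y)$ and its first derivatives are $O(\omega_h)$. Hence
\begin{align*}
\sum_lK^l_h[c_lg_q,(b_l\cdot q')\bar\mu]&=\sum_lK^l_h[g_q,(c_lb_l\cdot q')\bar\mu]+O(\|q\|\|q'\|)\\
&=W_h[g_q,(\zeta\cdot q')\bar\mu]+O(\|q\|\|q'\|),
\end{align*}
because $K^1+\theta K^2=W$. The symmetric term is treated in the same way. Finally, $K^l_h[(b_l\cdot q)\bar\mu,(b_l\cdot q')\bar\mu]=O(\|q\|\|q'\|)$ by \eqref{schur}.
\end{proof}

For a solution $q$ of \eqref{lin2}, set
\[
G_l=\G_lq,\qquad\mathcal P=\sum_lK^l_h[G_l,G_l],\qquad E=\|w\|^2+\mathcal P+\|q\|^2.
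\]
By Lemma \ref{calc}, $0\le\mathcal P\le Ch^{-2}\|q\|^2$.

We now differentiate $\mathcal P$. For a smooth function $\varphi$ we have $\langle g_q,\varphi\rangle=-\sum_im_iq_i\cdot\nabla\varphi(\bar x_i)$. Differentiating this in time shows that $\partial_tg_q+\dv(\bar ug_q)=g_w$. Consequently,
\[
\partial_tG_l+\dv(\bar uG_l)=\beta_lG_l+\G_lw+(b_l'\cdot q)\bar\mu,
\]
where $\beta_l=(\partial_t+\bar u\cdot\nabla)\log c_l$ and $b_l'$ are coefficients. Distinct reference particles never meet, so the regularity in ($\mathcal W1$) suffices to differentiate the finite sum $\mathcal P$. Using Lemma \ref{second} with $q'=w$, and Lemma \ref{calc}(ii) for the terms with $b_l'$, we obtain
\begin{equation}\label{dP}
\frac{d\mathcal P}{dt}=2(\Hs q,w)+\sum_lk_l[G_l,G_l]+O(E),
\end{equation}
where
\[
k_l(x,y)=(\bar u(x)-\bar u(y))\cdot\nabla K^l_h(x-y)+2\{\beta_l\}K^l_h(x-y).
\]

\subsection{Verification of ($\mathcal H4$) in case (I)}
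We take $\E=E$. Since $\alpha=0$, we have $\dot w=-\Hs q+f+O(\sqrt E)$ in the norm $\|\cdot\|$. The terms $(\Hs q,w)$ cancel in $dE/dt$, and \eqref{dP} gives
\begin{equation}\label{dE}
\frac{dE}{dt}\le\sum_lk_l[G_l,G_l]+CE+2\|f\|\sqrt E.
\end{equation}

The difference $\bar u(x)-\bar u(y)-\{\nabla\bar u\}(x-y)$ vanishes to third order on the diagonal. Its product with $\nabla K^l_h$ is therefore negligible. Up to this term, $k_l$ is a finite sum of functions $\{a\}L_h$, where $a$ is a coefficient and $L$ is either $K^l$ or one of the profiles $z_j\partial_nK^l$.

We have $\widehat{K^1}\ge(1-\theta)\widehat W$ and $\widehat{K^2}=\widehat W^2$. Hence ($\mathcal W3$) gives
\[
|\widehat L|\le\widehat{K^l}+|\xi||\nabla\widehat{K^l}|\le C\widehat{K^l}\,\big(1+\log(1/\widehat W)\big).
\]
Where $\widehat W\ge h^{4/\eps_0}$, the right side is at most $C\log(1/h)\widehat{K^l}$. Elsewhere, by \eqref{J}, it is at most
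\[
C\widehat W^{1-\eps_0/2}\le Ch^2\widehat W^{1-\eps_0}\le Ch^2\widehat J.
\]
Lemma \ref{calc}(iii) therefore applies with $\Lambda=\log(1/h)$, and
\[
|k_l[G_l,G_l]|\le C\log(1/h)\,E.
\]
Together with \eqref{dE}, this proves ($\mathcal H4$).

\subsection{Verification of ($\mathcal H4$) in case (II)}
Now $\widehat W$ may vanish, and $E$ alone no longer controls the commutator. The viscosity supplies the missing information. We introduce the effective velocity and the energy
\[
\tilde w=w+\frac\alpha h\Ss q,\qquad\E=\|q\|^2+\|w\|^2+\|\tilde w\|^2+2\mathcal P.
\]
This $\E$ satisfies the two-sided bound in ($\mathcal H4$), and
\begin{equation}\label{Sq}
\|\Ss q\|\le Ch\sqrt\E.
\end{equation}
Since $\bar s$ is constant, $b_l=0$ and $G_l=c_lg$, where $g=g_q$.

We say that $k(x,y)$ has \emph{order zero} if $h^j|\nabla^jk|\le C\omega_h(x-y)$ for $j\le3$. We write $\Ss_L$ for the operator obtained from $\Ss$ on replacing $W$ by $L$.

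\begin{lemma}\label{visc}
In case {\rm(II)}, the following estimates hold.
\begin{itemize}
\item[(a)] $\|\Ss_Lq\|\le Ch\sqrt\E$ for every profile $L$.
\item[(b)] $|k[g,g]|\le C\E$ for every $k$ of order zero.
\item[(c)] $(\Hs q,\Ss q)\ge-Ch\,\E$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=W_h*(q\bar\mu)$ and $r_i=q_i-(Q/\bar\rho)(\bar x_i)$. Since $(\Ss q)_i=\varrho_iq_i-Q(\bar x_i)$, we get from \eqref{Sq}
\begin{equation}\label{r}
(\Ss q)_i=\bar\rho(\bar x_i)r_i+O(h^2|q_i|),\qquad\|r\|\le Ch\sqrt\E.
\end{equation}
By \eqref{q2}, we may replace $(Q/\bar\rho)\bar\mu$ by $Q\,dx$, and hence make the substitutions
\begin{equation}\label{subst}
q\bar\mu\ \longrightarrow\ r\bar\mu+Q\,dx,\qquad g\ \longrightarrow\ g_r+W_h*g.
\end{equation}
Each time we use \eqref{q2} below, the integrand is Lipschitz with constant $O(h^{-n}\|q\|)$ or $O(h^{-n}\|q\|^2)$, according to its degree in $q$, where $n$ depends only on $d$. For large $A$ the errors are smaller than all the terms retained, and we omit them.

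(a) Convolving \eqref{subst} with $W_h$ and using \eqref{schur}, we get
\[
\|Q-W_h*Q\|_{L^2}\le Ch\sqrt\E.
\]
In the same way, $L_h*(q\bar\mu)=L_h*Q+O(h\sqrt\E)$ in $L^2(\bar\mu)$. Also $L_h*\bar\mu=\widehat L(0)\bar\rho+O(h^2)$. Therefore
\[
\Ss_Lq=\big(\widehat L(0)Q-L_h*Q\big)(\bar x)+O(h\sqrt\E).
\]
By \eqref{q2}, the norm of the first term is bounded by $C\|\widehat L(0)Q-L_h*Q\|_{L^2}$. Since $L$ is even and $W$ is a continuous probability density,
\[
|\widehat L(0)-\widehat L(\xi)|\le C\min(1,|\xi|^2)\le C\big(1-\widehat W(\xi)\big).
\]
Parseval's identity now gives (a).

(b) We have $K^2_h[G_2,G_2]=\|W_h*(c_2g)\|_{L^2}^2$. By \eqref{schur},
\[
\|W_h*(c_2g)-c_2W_h*g\|_{L^2}\le C\|q\|.
\]
Hence $\|W_h*g\|_{L^2}\le C\sqrt\E$. We use \eqref{subst} in both arguments of $k$ and apply \eqref{schur}:
\[
|k[g,g]|\le C\big(h^{-1}\|r\|+\|W_h*g\|_{L^2}\big)^2\le C\E.
\]

(c) By Lemma \ref{second} and \eqref{Sq}, it suffices to bound $K_h[cg,c\,g_{\Ss q}]$ from below, for $(K,c)=(K^l,c_l)$. Recall that $g_{\bar\rho r}=\bar\rho g_r+(\nabla\bar\rho\cdot r)\bar\mu$. By \eqref{r}, Lemma \ref{calc}(ii) and \eqref{subst},
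\[
K_h[cg,c\,g_{\Ss q}]=K_h[cg,c\bar\rho\,g_r]+O(h\E)=K_h[cg,c\bar\rho\,(g-W_h*g)]+O(h\E).
\]
The last bracket equals $k[g,g]$, with
\[
k(x,y)=c(x)\Big((c\bar\rho)(y)K_h(x-y)-\int K_h(x-z)(c\bar\rho)(z)W_h(z-y)\,dz\Big).
\]
Let $a=c\sqrt{\bar\rho}$. Then
\[
k=a(x)a(y)(K-K*W)_h+h\,k',
\]
where $k'$ has order zero, because each term of the difference contains an increment of a coefficient. The first part contributes a nonnegative amount to $k[g,g]$, since $\widehat K(1-\widehat W)\ge0$. The second contributes $O(h\E)$ by (b).
\end{proof}

We now differentiate $\E$. Write $\bar u_{ij}=(\bar x_{ij}\cdot\nabla)\bar u(\bar x_i)+O(|\bar x_{ij}|^2)$. Up to errors $O(h\|q\|)$, both $\Ys q$ and $\dot\Ss q$ are then combinations, with bounded coefficients, of components of $\Ss_Lq$ with $L=z_j\partial_nW$. In addition, $\Ss$ commutes with multiplication by $\nabla\bar u$ up to an operator of norm $O(h)$. By Lemma \ref{visc}(a),
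\[
\|\Ys q\|+\|\dot\Ss q\|+\|\Ss(\dot q-w)\|\le Ch\sqrt\E.
\]
Hence \eqref{lin2} gives
\[
\dot w=-\Hs q-\frac\alpha h\Ss w+f+O(\sqrt\E),\qquad\dot{\tilde w}=-\Hs q+f+O(\sqrt\E).
\]
We pair these equations with $w$ and $\tilde w$, respectively, and add twice \eqref{dP}. The terms $(\Hs q,w)$ cancel, and we obtain
\[
\frac{d\E}{dt}\le-\frac{2\alpha}h(\Ss w,w)-\frac{2\alpha}h(\Hs q,\Ss q)+2\sum_lk_l[G_l,G_l]+C\E+C\|f\|\sqrt\E.
\]
The first term is nonpositive, because $W\ge0$ is even. The second is at most $C\E$ by Lemma \ref{visc}(c). By ($\mathcal W1$), the function $c_l(x)c_l(y)k_l(x,y)$ has order zero, so the third term is at most $C\E$ by Lemma \ref{visc}(b). This proves ($\mathcal H4$), here without the logarithm.

\subsection{Proof of \eqref{error}}
The constant in ($\mathcal H1$)--($\mathcal H4$) does not depend on $M$. We may therefore fix $M$ as in Lemma \ref{struct}, then $A\ge M$, and finally $h_0$. Since $\bar x_i(0)=a_i$ and $\dot{\bar x}_i(0)=u_0(a_i)$, assumption ($\mathcal A1$) and Lemma \ref{struct} give
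\[
|x_i-\bar x_i|+|v_i-\bar u(\bar x_i)|\le h^{d+3}\quad\text{on }[0,T].
\]
By Proposition \ref{approx}, $|\bar u-u|+|\bar X-X|\le C(h^2+\alpha h)$. This proves the bounds for the positions and velocities. For the density,
\begin{align*}
|W_h*\mu-\rho|&\le|W_h*(\mu-\bar\mu)|+|W_h*(\bar\mu-\bar\rho)|+|W_h*\bar\rho-\rho|\\
&\le Ch^{-d-1}h^{d+3}+h^M+C(h^2+\alpha h).
\end{align*}
This is \eqref{error}. It implies $\mu\rightharpoonup\rho\,dx$ and $\max_i|v_i-u(x_i)|\to0$, which give the weak convergence stated in the theorem.\qed

\appendix
\section{Proof of Theorem \ref{unstable}}

We use scaling, followed by the bootstrap argument of Guo and Strauss \cite{GS}. Let $\chi(\xi)$ denote the left side of \eqref{negative}. By continuity, we can choose $\ell\ge1$ such that $\chi(\xi)<0$ for some nonzero $\xi\in(2\pi/\ell)\Z^d$.

Consider configurations of period $1/k$, and rescale $x\mapsto x/h$, $t\mapsto t/h$ and $m_i\mapsto m_i/h^d$. The velocities do not change. We obtain \eqref{sph} with $h=1$ on $\R^d/\ell\Z^d$, near a lattice of spacing $\ell/n$ with masses $(\ell/n)^d$. All constants below are independent of $n$.

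Since $W$ is even, the lattice is an equilibrium. The linearized equation is
\[
\ddot q+\alpha\Ss\dot q+\Hs q=0.
\]
In \eqref{hess} we now have $n_i=0$, while $\varrho_i=\varrho$ and $D_i=D$ do not depend on $i$. Convergence of Riemann sums gives $\varrho\to1$ and $D\to0$ as $n\to\infty$. For $q_i=\xi\sin(\xi\cdot a_i)$ it also gives
\[
(\Hs q,q)/\|q\|^2\to|\xi|^2\chi(\xi)<0.
\]
Moreover,
\begin{equation}\label{point}
|(\Hs q)_i-Dq_i|+|(\Ss q)_i-\varrho q_i|\le C\|q\|\quad\text{for all }q.
\end{equation}

The operators $\Ss\ge0$ and $\Hs$ are bounded and symmetric. They commute, because both are invariant under lattice translations and $\Ss$ is scalar on each Fourier mode. For each pair $(\varsigma,\eta)$ of joint eigenvalues, consider the roots of $z^2+\alpha\varsigma z+\eta=0$. Let $\lambda$ be the largest real part among all these roots. For large $n$, some $\eta$ is at most $-c$, so $c\le\lambda\le C$, with a possibly smaller $c>0$.

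A root with positive real part is real. Hence $\lambda$ is itself a root, associated with a real eigenvector $\phi$ with $\|\phi\|=1$ and with $\eta\le-\lambda^2$. The linearized flow has norm at most $C(1+t)\exp(\lambda t)$ for $\|\cdot\|$. For large $n$ we have $|D|\le\lambda^2/2$, and then \eqref{point} gives $|\phi|_\infty\le C$.

Put $y(t)=\eps\exp(\lambda t)$. Let $q$ be the displacement of the nonlinear solution with $q(0)=\eps\phi$ and $\dot q(0)=\eps\lambda\phi$, and let $r=q-y\phi$. As long as $|r|_\infty+|\dot r|_\infty\le y\le\delta$, with $\delta$ small, we have
\[
|\ddot r+\alpha\Ss\dot r+\Hs r|_\infty\le Cy^2.
\]
Duhamel's formula gives $\|r\|+\|\dot r\|\le Cy^2$. By \eqref{point},
\[
|\ddot r_i+\alpha\varrho\,\dot r_i+Dr_i|\le Cy^2.
\]
The characteristic roots of this last operator have real part at most $\lambda$. A second use of Duhamel's formula therefore gives $|r|_\infty+|\dot r|_\infty\le Cy^2$.

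If $\delta$ is a sufficiently small constant, these bounds persist until the time $t_*=\lambda^{-1}\log(\delta/\eps)$, at which $y=\delta$. At that time,
\[
\|\dot q(t_*)\|\ge\lambda\delta-C\delta^2\ge\lambda\delta/2.
\]
In the original variables the time is $ht_*$, and $\sum_im_i|v_i|^2=\ell^{-d}\|\dot q(t_*)\|^2$. This proves the theorem.\qed

\end{document}
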